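\documentclass[12pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\large \bf A short proof of the source coding theorem for unstable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exponentially unstable Markov process cannot be compressed by
applying one block code over and over, because its blocks have ever
wider distributions. Sahai and Mitter showed that its rate-distortion
function $R(d)$ can nevertheless be approached with bounded delay,
using one fixed-rate stream of about $\log_2|\lambda|$ bits per sample
and another of about $R(d)-\log_2|\lambda|$.

We give a short proof of their theorem. Its main step is a chain-rule
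identity showing that the stable, time-reversed process is cheaper to
describe than the unstable one by $\log_2|\lambda|$ bits per sample.
After that, rounding and Shannon's theorem for iid sources are enough.
The proof uses no dithered quantizers and no conditional
rate-distortion theory. The resulting code is deterministic, so the
common randomness assumed in the original theorem can be dropped.
\end{abstract}

\begin{IEEEkeywords}
Nonstationary processes, rate-distortion, time reversal, anytime reliability
\end{IEEEkeywords}

\section{Introduction}

A source coding theorem gives an operational meaning to a minimum of
mutual information. For memoryless sources, one good block code can be
reused forever, and so Shannon's theorem \cite{Shannon} also describes
systems that run indefinitely at a fixed rate and with a fixed delay.
When the source grows without bound, the step from one block to an
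infinite horizon needs an argument of its own. This paper shows that
the argument can be brief.

\subsection{Coding of unstable Markov processes}

The source throughout is
\begin{equation} \label{eqn:process}
X_{t+1} = \lambda X_t + W_t, \qquad t \geq 0,
\end{equation}
where $|\lambda|>1$ and the $W_t$ are iid with
$|W_t|\leq\frac{\Omega}{2}$. The initial state $X_0$ is independent of
the noise and uniform on $[-\frac{\Omega_0}{2},\frac{\Omega_0}{2}]$,
with $\Omega_0>0$. The noise need not have a density. Distortion is
measured by $|x-\widehat{x}|^\eta$ for a fixed $\eta>0$.

Gray \cite{Gray} proved a finite-horizon coding theorem for
nonstationary Gaussian autoregressive sources. Hashimoto and Arimoto
\cite{Hashimoto} wrote the rate-distortion function in a form that
displays the term $\log_2|\lambda|$ (see also \cite{GrayHashimoto}).
Derpich, M\"uller and {\O}stergaard \cite{Derpich} gave a simpler
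derivation of that term, again for Gaussian sources, from the entropy
gain of non-minimum-phase filters. Second-order refinements are in
\cite{Tian, Tasci}. All of these results concern a single long block.

Over an infinite horizon, Berger \cite{BergerPaper} handled the Wiener
process by running two streams in parallel. The exponentially unstable
case was settled by Sahai and Mitter \cite[Theorem~2.1]{SM}, following
a variable-rate result in \cite{Thesis}. Their first stream describes
widely spaced samples, the {\em checkpoints}, and their second
describes the {\em history} between checkpoints. Theirs is the only
proof of the fixed-rate theorem that we know.

\subsection{Where the proof gets shorter}

The difficulty is to show that the bits spent on checkpoints are not
paid for a second time in the history. In \cite{SM}, the checkpoints
are dithered so that the forward process, restarted at each of them,
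breaks into iid blocks. These blocks are compared with the original
source through a genie argument. They are then encoded by the
conditional rate-distortion theorem, with the quantized endpoints as
side information. Evaluating the conditional rate takes two
appendices, one of them an entropy bound for quantized random
variables.

Sahai and Mitter also observe that one could subtract the exact
endpoint from each block and encode the stable remainder without side
information \cite[Sections~IV-B and VII-A]{SM}. We adopt that
architecture. In \cite{SM}, however, its rate is justified by their
Theorem~2.4, which is deduced from the conditional analysis just
described and is stated for noise with a Riemann-integrable density.

Our contribution is a direct bound on the rate of the stable remainder,
Proposition~\ref{prop:key}. The endpoint is left unquantized in the
analysis. Given the remainder, it is uniform on an interval of length
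$\Omega_0|\lambda|^{n-1}$, while any good reconstruction locates it to
within a polynomial in $n$. The chain rule turns this gap into the
required saving in rate. We also read the code's random time offset
from $X_0$, which removes the last use of common randomness.

\subsection{Outline}

Section~\ref{sec:main} states the results.
Section~\ref{sec:code} proves the coding theorem and does not depend on
anything after it. Sections~\ref{sec:reverse} and \ref{sec:qos} check
that the two streams keep the meaning they have in \cite{SM}: the
second has the rate of the time-reversed process, and only the first
needs anytime reliability. The extension to Gaussian noise and the
information-embedding converse are separate results of \cite{SM} and
are not reproved here.

\section{Main results} \label{sec:main}

\subsection{The rate-distortion bound}

\begin{definition}
For a random vector $U=(U_0,\ldots,U_{n-1})$, a {\em $d$-reproduction}
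is a jointly distributed vector $Y$ with
$\frac1n\sum_{i} E|U_i-Y_i|^\eta\leq d$. Let $R_n^U(d)$ be the infimum
of $\frac1n I(U;Y)$ over all $d$-reproductions. Taking
$U=(X_0,\ldots,X_{n-1})$ defines $R_n^X(d)$, and
$$R_\infty^X(d)=\liminf_{n\to\infty}R_n^X(d).$$
\end{definition}

\subsection{The stable part of a block}

Iterating (\ref{eqn:process}) gives an identity long used in the study
of explosive autoregressions \cite{Anderson}. For $s\leq t$,
\begin{equation} \label{eqn:identity}
X_s-\lambda^{s-t}X_t = -\sum_{j=s}^{t-1}\lambda^{s-1-j}W_j \in [-b,b],
\qquad b=\frac{\Omega}{2(|\lambda|-1)}.
\end{equation}

\begin{definition}
The {\em stable part} of $(X_0,\ldots,X_{n-1})$ is the vector $S$ with
entries
\begin{equation} \label{eqn:S}
S_i = X_i-\lambda^{i-(n-1)}X_{n-1}, \qquad 0\leq i<n.
\end{equation}
We write $R_\infty^S(d)=\liminf_{n\to\infty}R_n^S(d)$.
\end{definition}

By (\ref{eqn:identity}), $S$ lies in $[-b,b]^n$ and {\em is a function
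of the noise alone}. It satisfies $S_{n-1}=0$ and
$S_i=\lambda^{-1}(S_{i+1}-W_i)$, so it is the backwards-in-time process
of \cite{SM}.

\subsection{Codes and delay}

\begin{definition}
In a {\em stream of rate $R$}, bit number $i$ is sent at time $i/R$ and
is a function of $X_0,\ldots,X_{\lfloor i/R\rfloor}$. A {\em two-stream
code with delay $\phi$} consists of two such streams and of estimates
$\widehat{X}_t$ that are functions of the bits sent by time $t+\phi$.
\end{definition}

\begin{definition}
A communication system carries a stream with {\em uniform anytime
reliability $\alpha$} if there is a constant $K$ with the following
property. For every message and all $s\leq u$, the receiver's estimates
at time $u$ of the bits sent by time $s$ contain an error with
probability at most $K2^{-\alpha(u-s)}$. It carries a stream with {\em
Shannon reliability} if, for every $p>0$, there is a delay after which
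each bit is wrong with probability at most $p$, whatever the message.
\end{definition}

\subsection{Statements}

The first result is Theorem~2.1 of \cite{SM}, without its assumption
that the encoder and decoder are randomized.\footnote{The statement in
\cite{SM} calls the noise independent. It is also taken there to be
identically distributed, as Section~III-C of that paper makes
explicit.}

\begin{theorem} \label{thm:main}
For every $d>0$ and $\epsilon>0$, the source (\ref{eqn:process}) has a
deterministic two-stream code with finite delay, consisting of a
checkpoint stream and a historical stream with rates
$$R_1\leq\log_2|\lambda|+\epsilon, \qquad
R_2\leq R_\infty^X(d)-\log_2|\lambda|+\epsilon,$$
such that $E|X_t-\widehat{X}_t|^\eta\leq d+\epsilon$ for every
$t\geq0$.
\end{theorem}
{\em Proof:} See Section~\ref{sec:code}.
\vspace{0.1in}

The next statement is the equality between the outer terms of
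\cite[Theorem~2.4]{SM}, here for bounded noise with or without a
density.

\begin{corollary} \label{cor:reverse}
For every $d>0$, $R_\infty^X(d)=\log_2|\lambda|+R_\infty^S(d)$.
\end{corollary}
{\em Proof:} See Section~\ref{sec:reverse}.
\vspace{0.1in}

The last statement is the counterpart for our code of
\cite[Theorems~2.2 and 2.3]{SM}.

\begin{corollary} \label{cor:qos}
Let the checkpoint stream of the code in Section~\ref{sec:code} be
carried with uniform anytime reliability $\alpha>\eta\log_2|\lambda|$,
and the historical stream with Shannon reliability. For every
$\epsilon'>0$ there is a finite end-to-end delay at which the expected
distortion is at most $d+\epsilon+\epsilon'$ at every time.
\end{corollary}
{\em Proof:} See Section~\ref{sec:qos}.

\subsection{An example}

Take $\lambda=2$ and let the $W_t$ be fair bits. The vector $S$ has
entropy $n-1$, and $W_i=S_{i+1}-2S_i$ can be recovered whenever $S_i$
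and $S_{i+1}$ are known with errors below $\frac16$. Hence
$R_\infty^S(d)\to1$ as $d\to0$, and $R_\infty^X(d)\to2$ by
Corollary~\ref{cor:reverse}. If $X_0$ were a constant, one bit per
sample would describe the source exactly, and the corollary would fail.
So a proof that covers all bounded noise has to use the randomness of
the initial state. Ours uses it in (\ref{eqn:uniform}) below.

\section{Encoding with two streams: the proof} \label{sec:code}

\subsection{Plan of the proof}

The code has three ingredients.
\begin{itemize}
\item Every $n$-th sample is rounded, and the low-order bits of the
  result are sent in the first stream.
\item The stable parts of the blocks ending at these samples are iid.
  They are sent in the second stream by an ordinary block code.
\item The block boundaries are shifted by a uniform offset, as in
  \cite{SM}, to spread the distortion evenly over time.
\end{itemize}

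Put $\delta=\epsilon/2$. By uniform continuity, fix $\Delta>0$ so that
\begin{equation} \label{eqn:Delta}
(u+\Delta)^\eta\leq u^\eta+\delta \qquad \mbox{for all } u\in[0,2b].
\end{equation}
The checkpoint times are $t_k=T+kn$ for $k\geq0$. The spacing $n$ and
the offset $T$ are chosen below.

\subsection{The rate of the stable part}

\begin{proposition} \label{prop:key}
With $c_\eta=\log_2\left(2e\,\Gamma(1+1/\eta)\right)$, for all $n\geq1$
and $d>0$,
$$nR_n^X(d)\;\geq\; nR_n^S(d)+\log_2\left(\Omega_0|\lambda|^{n-1}\right)
-\frac1\eta\log_2(nd)-c_\eta.$$
In particular, $R_\infty^S(d)\leq R_\infty^X(d)-\log_2|\lambda|$.
\end{proposition}
\vspace{0.1in}
{\em Proof:} Let $Y$ be a $d$-reproduction of $X=(X_0,\ldots,X_{n-1})$
with $I(X;Y)<\infty$, and let $V=X_{n-1}$. By (\ref{eqn:S}),
$V=\lambda^{n-1}(X_0-S_0)$. Since $X_0$ is uniform and independent of
$S$, the differential entropy of $V$ given $S$ is
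\begin{equation} \label{eqn:uniform}
h(V|S)=\log_2\left(\Omega_0|\lambda|^{n-1}\right).
\end{equation}
Also $V$ is bounded and has a bounded density, so $h(V)$ and $I(V;S)$
are finite. As $X$ and $(V,S)$ determine each other, the chain rule
gives
\begin{align}
I(X;Y) &= I(V;Y)+I(S;Y|V) \nonumber\\
       &= I(V;Y)-I(V;S)+I(S;Y,V) \nonumber\\
       &= h(V|S)-h(V|Y)+I(S;Y,V). \label{eqn:chain}
\end{align}

For the last term, set $Y_i'=Y_i-\lambda^{i-(n-1)}V$. Then
$S-Y'=X-Y$, so $Y'$ is a $d$-reproduction of $S$. It is a function of
$(Y,V)$, and hence
$$I(S;Y,V)\geq I(S;Y')\geq nR_n^S(d).$$

The middle term is handled as in the Shannon lower bound
\cite{Shannon}. Consider the probability density
$g(u)=e^{-|u|^\eta/(nd)}\big/\big(2\Gamma(1+1/\eta)(nd)^{1/\eta}\big)$.
Relative entropy is nonnegative and $E|V-Y_{n-1}|^\eta\leq nd$, so
$$h(V|Y)\leq-E\log_2 g(V-Y_{n-1})\leq\frac1\eta\log_2(nd)+c_\eta.$$
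Substitute these into (\ref{eqn:chain}) and take the infimum over $Y$.
\hfill $\Box$

\subsection{Encoding the checkpoints}

Let $Q_t=\lfloor X_t/\Delta\rfloor$. By (\ref{eqn:identity}),
$|X_{t+n}-\lambda^nX_t|\leq b|\lambda|^n$, and therefore
$$|Q_{t+n}-\lambda^nQ_t|\leq\left(\frac b\Delta+2\right)|\lambda|^n
<2^{\ell-1},$$
where $\ell$ is the least integer for which the last inequality holds.
Thus $\ell=n\log_2|\lambda|+O(1)$ as $n\to\infty$.

For $k\geq1$, the $k$-th {\em checkpoint packet} is the $\ell$-bit
residue of $Q_{t_k}$ modulo $2^\ell$. (Periodic labels of this kind are
familiar from control over noisy channels \cite{PartI}.) A decoder that
knows $Q_{t_{k-1}}$ recovers $Q_{t_k}$ as the only integer with that
residue in
\begin{equation} \label{eqn:window}
\left[\lambda^nQ_{t_{k-1}}-2^{\ell-1},\;
\lambda^nQ_{t_{k-1}}+2^{\ell-1}\right).
\end{equation}
The starting value $Q_{t_0}$ will be sent in a header.

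By Proposition~\ref{prop:key}, we can now fix a large $n$ for which
\begin{equation} \label{eqn:n}
R_1:=\frac\ell n\leq\log_2|\lambda|+\epsilon
\qquad\mbox{and}\qquad
R_n^S(d)\leq R_\infty^X(d)-\log_2|\lambda|+\delta.
\end{equation}

\subsection{Encoding the history}

Regard $T$ as a constant for now. For $k\geq1$, block $k$ consists of
the times $t_{k-1}<t\leq t_k$. On this block define
$$\widetilde{S}_t=X_t-\lambda^{t-t_k}X_{t_k}.$$
By (\ref{eqn:identity}), the blocks of $\widetilde{S}$ arise by applying
one function to disjoint stretches of the noise. They are therefore iid
copies of $S$.

We use one coding theorem, Shannon's theorem for iid sources
\cite{Shannon}, \cite[Ch.~9]{Gallager}, in the following form. {\em Let
$U$ be a bounded random vector in $\mathbb{R}^n$ and let $d,\delta>0$.
There are positive integers $M,m$ with
$\frac{m}{Mn}\leq R_n^U(d)+\delta$, and a quantizer on
$\mathbb{R}^{Mn}$ with $2^m$ codewords, not necessarily distinct, whose
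expected distortion per coordinate on $M$ independent copies of $U$ is
at most $d+\delta$.}

Take $U=S$ and put $N=Mn$. Clip the codewords to $[-b,b]^N$, which
increases no error. Apply the quantizer to successive groups of $M$
blocks of $\widetilde{S}$, and call the output $\widehat{S}_t$. The
$m$-bit index for group $j\geq1$ is the $j$-th {\em historical packet}.
By (\ref{eqn:n}),
$$R_2:=\frac mN\leq R_\infty^X(d)-\log_2|\lambda|+\epsilon.$$

\subsection{Choosing the offset and combining the streams}

Cut the range of $X_0$ into $N$ equal intervals, and let
$T\in\{1,\ldots,N\}$ be the index of the one containing $X_0$. Then $T$
is uniform and independent of the noise. The {\em header} lists $T$ and
$Q_0,\ldots,Q_N$, and so includes $Q_{t_0}$. These integers are bounded,
so the header fits into a fixed number $L$ of bits.

For $t\leq N$ the decoder outputs $\widehat{X}_t=\Delta Q_t$, with
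distortion at most $\Delta^\eta\leq\delta$. For $t>N$ in block $k$ it
outputs
\begin{equation} \label{eqn:decoder}
\widehat{X}_t=\widehat{S}_t+\lambda^{t-t_k}\Delta Q_{t_k}.
\end{equation}
Since $|\lambda^{t-t_k}|\leq1$,
\begin{equation} \label{eqn:error}
|X_t-\widehat{X}_t|\leq|\widetilde{S}_t-\widehat{S}_t|+\Delta
\leq 2b+\Delta.
\end{equation}

Let $d_0,\ldots,d_{N-1}$ be the expected distortions of the quantizer in
its $N$ coordinates. Conditioning on $T$ does not change the law of the
noise, so
$E[|\widetilde{S}_t-\widehat{S}_t|^\eta \mid T]=d_{(t-T-1)\bmod N}$.
The subscript is uniformly distributed. By (\ref{eqn:error}) and
(\ref{eqn:Delta}), for every $t>N$,
$$E|X_t-\widehat{X}_t|^\eta\leq\frac1N\sum_{i=0}^{N-1}d_i+\delta
\leq d+\epsilon.$$

\subsection{Bounding the delay}

The first stream consists of $(M+1)\ell$ zeros, then the header, then
the checkpoint packets. The header starts after time $N$. Packet $k$
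starts after time $N+kn\geq t_k$ and ends at time $N+(k+1)n+L/R_1$.

The second stream consists of $2m$ zeros and then the historical
packets. Packet $j$ starts after time $(j+1)N\geq T+jN$ and ends at time
$(j+2)N$.

So no bit is sent before the samples that determine it are available. A
time $t$ in block $k$ and group $j$ exceeds both $(k-1)n$ and $(j-1)N$.
Hence the delay $\phi=3N+\lceil L/R_1\rceil$ suffices, and it also
covers the times $t\leq N$, which need only the header.
Theorem~\ref{thm:main} is proved. \hfill $\Box$
\vspace{0.1in}

Like the code of \cite{SM}, this one also controls excess distortion.
Given $T$, the quantizer's distortions on successive groups are bounded
and iid. By (\ref{eqn:error}), (\ref{eqn:Delta}) and the weak law of
large numbers, the probability that the average distortion over a window
exceeds $d+2\epsilon$ tends to zero as the window grows, uniformly in
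its position.

\section{Time reversal and the rate of the second stream} \label{sec:reverse}

Proposition~\ref{prop:key} is one half of Corollary~\ref{cor:reverse}.
The other half follows by applying (\ref{eqn:decoder}) to a single
block.

{\em Proof:} Fix $0<\delta<d/2$ and take $\Delta$ as in
(\ref{eqn:Delta}). Let $Y'$ be a $(d-\delta)$-reproduction of $S$. We may
take it to lie in $[-b,b]^n$ and to be conditionally independent of
$X=(X_0,\ldots,X_{n-1})$ given $S$. As in (\ref{eqn:error}), the vector
$Y_i=Y_i'+\lambda^{i-(n-1)}\Delta Q_{n-1}$ is a $d$-reproduction of $X$.
Since $|X_{n-1}|\leq(\frac{\Omega_0}{2}+b)|\lambda|^{n-1}$,
$$I(X;Y)\leq I(X;Y')+H(Q_{n-1})\leq I(S;Y')+n\log_2|\lambda|+O(1).$$
Thus $R_\infty^X(d)\leq\log_2|\lambda|+R_\infty^S(d-\delta)$. Convexity
of $R_n^S$ gives
$R_n^S(d-\delta)\leq R_n^S(d)+\frac{2\delta}{d}R_n^S(d/2)$, and scalar
quantization of $[-b,b]$ bounds $R_n^S(d/2)$ uniformly in $n$. Letting
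$\delta\to0$ finishes the proof. \hfill $\Box$

\section{Carrying the two streams over a noisy channel: sufficiency} \label{sec:qos}

This section proves Corollary~\ref{cor:qos}. As in
\cite[Section~V]{SM}, the growth of an old error is weighed against the
probability that it is still uncorrected.

{\em Proof:} Let the source decoder read any invalid header as some
fixed valid one, so that it is defined on all bit strings. To estimate
$X_t$, run it on the bit estimates held at time $t+\phi+\psi$, where
$\psi$ is an additional delay. Write $X_s'$ for the outputs of this run
and $e_s=X_s-X_s'$, for $s\leq t$.

Whatever the bits are, $X_0'$ and the differences
$X_{s+1}'-\lambda X_s'$ are bounded by a constant of the code. For
$s\leq N$ they take finitely many values. For $s>N$, the historical
terms in (\ref{eqn:decoder}) contribute at most $(1+|\lambda|)b$. The
checkpoint terms cancel inside a block, and by (\ref{eqn:window}) they
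contribute at most $\Delta2^{\ell-1}$ across a boundary. Hence there is a
constant $C$ with
\begin{equation} \label{eqn:growth}
|e_0|\leq C, \qquad |e_{s+1}|\leq|\lambda||e_s|+C.
\end{equation}

Let $J$ be the number of times $s\in\{0,\ldots,t\}$ for which some
checkpoint-stream bit sent by time $s+\phi$ is estimated wrongly. These
are the last $J$ times, so
${\cal P}(J\geq j)\leq K2^{-\alpha(\psi+j-1)}$ for $j\geq1$. If
$J\leq t$, then $|e_{t-J}|\leq2b+\Delta$, because (\ref{eqn:error}) holds
for every historical codeword. Iterating (\ref{eqn:growth}) from time
$t-J$, or from time $0$ if $J=t+1$, gives $|e_t|\leq C'|\lambda|^J$ with
$C'$ independent of $t$ and $\psi$.

If $J=0$, then $X_t'=\widehat{X}_t$ unless one of the historical packets
numbered $\lceil t/N\rceil-1$ and $\lceil t/N\rceil$ is wrong. Given
$p>0$, that event has probability at most $2mp$ once $\psi$ is large
enough. Altogether,
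$$E|e_t|^\eta\leq d+\epsilon+2mp(2b+\Delta)^\eta
+(C')^\eta K2^{-\alpha(\psi-1)}\sum_{j\geq1}
\left(|\lambda|^\eta2^{-\alpha}\right)^j.$$
The series converges since $\alpha>\eta\log_2|\lambda|$. Choose $p$
small and then $\psi$ large. \hfill $\Box$

\section{Conclusions}

A block of the unstable process consists of an endpoint and a bounded
stable part. The initial state makes the endpoint exponentially
uncertain even when the stable part is known. By (\ref{eqn:chain}), any
reproduction must therefore pay for both, and nothing is lost
asymptotically by encoding them separately. This reduces the theorem of
Sahai and Mitter to Shannon's theorem for iid sources, and gives a
deterministic code that tolerates the same channels as theirs.

\begin{thebibliography}{99}

\bibitem{Shannon}
C.~E. Shannon, ``Coding theorems for a discrete source with a fidelity
criterion,'' {\em IRE National Convention Record}, part~4, pp.~142--163,
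1959.

\bibitem{Gray}
R.~M. Gray, ``Information rates of autoregressive processes,'' {\em IEEE
Trans. Inf. Theory}, vol.~16, no.~4, pp.~412--421, 1970.

\bibitem{Hashimoto}
T.~Hashimoto and S.~Arimoto, ``On the rate-distortion function for the
nonstationary Gaussian autoregressive process,'' {\em IEEE Trans. Inf.
Theory}, vol.~26, no.~4, pp.~478--480, 1980.

\bibitem{GrayHashimoto}
R.~M. Gray and T.~Hashimoto, ``A note on rate-distortion functions for
nonstationary Gaussian autoregressive processes,'' arXiv:cs/0702150, 2007.

\bibitem{Derpich}
M.~S. Derpich, M.~M\"uller, and J.~{\O}stergaard, ``The entropy gain of
linear time-invariant filters and some of its implications,''
arXiv:1512.03655, 2015.

\bibitem{Tian}
P.~Tian and V.~Kostina, ``Nonstationary Gauss-Markov processes: Parameter
estimation and dispersion,'' arXiv:1907.00304, 2019.

\bibitem{Tasci}
E.~Tasci and V.~Kostina, ``Dispersion of Gaussian sources with memory,''
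arXiv:2602.09176, 2026.

\bibitem{BergerPaper}
T.~Berger, ``Information rates of Wiener processes,'' {\em IEEE Trans.
Inf. Theory}, vol.~16, no.~2, pp.~134--139, 1970.

\bibitem{SM}
A.~Sahai and S.~Mitter, ``Source coding and channel requirements for
unstable processes,'' arXiv:cs/0610143, 2006.

\bibitem{Thesis}
A.~Sahai, ``Anytime information theory,'' Ph.D. dissertation,
Massachusetts Institute of Technology, 2001.

\bibitem{Anderson}
T.~W. Anderson, ``On asymptotic distributions of estimates of parameters
of stochastic difference equations,'' {\em Ann. Math. Statist.}, vol.~30,
no.~3, pp.~676--687, 1959.

\bibitem{PartI}
A.~Sahai and S.~Mitter, ``The necessity and sufficiency of anytime
capacity for stabilization of a linear system over a noisy communication
link. Part I: Scalar systems,'' {\em IEEE Trans. Inf. Theory}, vol.~52,
no.~8, pp.~3369--3395, 2006.

\bibitem{Gallager}
R.~G. Gallager, {\em Information Theory and Reliable Communication}.
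New York: Wiley, 1968.

\end{thebibliography}

\end{document}
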